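\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal growth of Gorenstein Hilbert functions]
{An elementary proof of the asymptotic minimal growth
of Gorenstein Hilbert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Migliore, Nagel and Zanello determined the asymptotic value of the smallest
possible $i$-th entry of a Gorenstein $h$-vector, when the socle degree is
fixed and the codimension tends to infinity. We give a short proof of their
theorem, in all degrees and in every characteristic. It uses only linear
algebra and the convexity of a power function. The theorems of Macaulay and
Green, binomial expansions and lex-segment ideals are not needed.

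The lower bound comes from one inequality between consecutive values of a
Hilbert function. In the middle degree we apply that inequality to a quotient
which is at most half as large, and this accounts for the factor of $2$ in
the formula.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function $(1,h_1,\dots,h_e)$ of a graded artinian Gorenstein
algebra is symmetric, but it need not be unimodal. The first example,
$(1,13,12,13,1)$, is due to Stanley \cite{St}. It raises the problem of
finding the least value $f_{e,i}(r)$ that $h_i$ can take when the socle degree
is $e$ and the codimension is $h_1=r$.

Stanley \cite{St2} conjectured that $f_{4,2}(r)\sim(6r)^{2/3}$, and
Kleinschmidt \cite{Kl} found the asymptotic value of
$\log f_{e,\lfloor e/2\rfloor}(r)$. Migliore, Nagel and Zanello proved the
conjecture in \cite{MNZ1}. They then settled the general asymptotic problem in
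the main result of \cite{MNZ} (Theorem 3.6 there): for $e\geq3$ and
$1\leq i\leq e/2$,
\begin{equation}\label{limit}
\lim_{r\to\infty}\frac{f_{e,i}(r)}{r^{\frac{e-i}{e-1}}}
=\kappa\cdot\frac{((e-1)!)^{\frac{e-i}{e-1}}}{(e-i)!},
\qquad\text{where }\
\kappa=\begin{cases}1&\text{if } i<e/2,\\ 2&\text{if } i=e/2.\end{cases}
\end{equation}
Bezerra, Gondim, Ilardi and Zappal\`a \cite{BGIZ} later gave another proof of
part of this result, in their study of full Perazzo algebras.

The proof in \cite{MNZ} first combines Macaulay's growth theorem \cite{Ma}
with Green's hyperplane restriction theorem \cite{Gr} to bound $h_{i+1}$ in
terms of a binomial expansion of $h_i$. That bound is iterated using results of
Bigatti and Geramita \cite{BG}. The matching examples are trivial extensions of
level lex-segment algebras, with a separate adjustment for certain values of
$r$.

The purpose of this note is to prove all of \eqref{limit} without these
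theorems. Every standard graded artinian algebra satisfies
\[
(j+1)!\,(h_{j+1}-h_j)\leq (j!\,h_j)^{1+1/j},
\]
by a short induction (Lemma \ref{growth}). Our main observation, Theorem
\ref{middle}, is that for a Gorenstein algebra of socle degree $2j$ one may
replace $h_j$ by $h_j/2$ on the right. The reason is that the image and the
kernel of a linear form are orthogonal complements in the middle degree.
Dividing by both therefore removes at least half of that degree, and for a
general linear form it does not decrease $h_{j+1}-h_j$. The lower bound in
\eqref{limit} follows at once. For the upper bound we keep the trivial
extensions of Reiten \cite{Re} and Stanley \cite{St}, as in \cite{Kl,MNZ}, but
a free choice of monomials lets us treat all large $r$ together.

The case of Stanley's conjecture already shows the method.
\medskip

\noindent{\bf Example.} For a Gorenstein $h$-vector $(1,r,h_2,r,1)$, Theorem
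\ref{middle} reads
\[
r\leq h_2+\tfrac16\,h_2^{3/2}.
\]
Hence $h_2\geq(1-o(1))(6r)^{2/3}$. On the other hand, with
$m=\lceil(6r)^{1/3}\rceil$ and $r$ large, Lemma \ref{construction} gives an
algebra with $h_2\leq m(m+1)$.

\section{A growth bound and its refinement in the middle degree}

We work over an infinite field $k$ of any characteristic. By an {\em algebra}
we mean a commutative graded $k$-algebra $A=\bigoplus_{j\geq0}A_j$ of finite
dimension, with $A_0=k$, generated by $A_1$. We write $h_j=\dim_kA_j$ and call
$h_1$ the codimension. The algebra is {\em Gorenstein of socle degree $e$} if
its top nonzero component is $A_e\cong k$ and all the products
$A_j\times A_{e-j}\to A_e$ are perfect pairings. In that case $h_j=h_{e-j}$.

We start with two lemmas valid for all algebras. The first is a weak form of
Macaulay's theorem; see \cite[Theorem 5.10]{El} for a sharper version in a real
variable. Splitting off one variable is a standard way to prove such bounds
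(compare \cite{Gr,AFL}), and the exact sequence below is also the starting point
of \cite{MNZ}. The use of a geometric mean is in the spirit of Loomis and
Whitney \cite{LW}.

\begin{lemma}\label{growth}
For every algebra $A$ and every $j\geq1$,
\[
(j+1)!\,(h_{j+1}-h_j)\leq(j!\,h_j)^{1+1/j}.
\]
\end{lemma}

\begin{proof}
We use induction on $\dim_kA$, for all $j$ at once. If $A=k$, both sides are
zero. Otherwise take any nonzero $L\in A_1$. Let $b$ and $c$ be the Hilbert
functions of $A/(0:L)$ and $A/(L)$, both of which are algebras of smaller
dimension than $A$. The exact sequence
\[
0\longrightarrow (A/(0:L))(-1)\xrightarrow{\ L\ }A\longrightarrow A/(L)
\longrightarrow0
\]
gives $h_n=b_{n-1}+c_n$ for $n\geq1$. Put
\[
p=(j-1)!\,b_{j-1},\qquad q=j!\,c_j,\qquad t=j!\,(b_j-b_{j-1}).
\]

We claim that $t\leq p\,q^{1/j}$. From $b_j\leq h_j=b_{j-1}+c_j$ we get
$t\leq q$. This is the claim if $j=1$, since then $p=1$. If $j\geq2$,
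induction also gives $t\leq p^{j/(j-1)}$. The claim follows by taking the
geometric mean of these two upper bounds, with weights $1/j$ and $(j-1)/j$.

By the claim and the inductive hypothesis for $A/(L)$,
\begin{align*}
(j+1)!\,(h_{j+1}-h_j)&=(j+1)!\,(c_{j+1}-c_j)+(j+1)\,t\\
&\leq q^{1+1/j}+(j+1)\,p\,q^{1/j}\ \leq\ (q+jp)^{1+1/j}.
\end{align*}
The last step holds because the convex function $y\mapsto y^{1+1/j}$ lies
above its tangent line at $q$. Since $q+jp=j!\,h_j$, we are done.
\end{proof}

The second lemma is a classical fact about linear spaces of matrices, which
goes back at least to Flanders \cite{Fl}. Variants of it are used in the study
of Lefschetz properties, as the perturbation lemma of \cite[Lemma 6.1]{Ad} and
the ker-coker principle of \cite{BFP}.

\begin{lemma}\label{kernel}
Let $A$ be an algebra and $d\geq1$. Choose $L\in A_1$ so that the rank of
$L\colon A_d\to A_{d+1}$ is as large as possible, and let $K\subseteq A_d$ be
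the kernel of this map. Then $A_1K\subseteq LA_d$.
\end{lemma}

\begin{proof}
Let $La_1,\dots,La_s$ be a basis of $LA_d$, and suppose that
$\ell a\notin LA_d$ for some $\ell\in A_1$ and $a\in K$. The vectors
\[
(L+\lambda\ell)a_1,\ \dots,\ (L+\lambda\ell)a_s,\ \ell a
\]
are independent for $\lambda=0$. So one of their maximal minors is a nonzero
polynomial in $\lambda$, and they are also independent for some $\lambda\neq0$
in $k$. As $\ell a=(L+\lambda\ell)(a/\lambda)$, they all lie in
$(L+\lambda\ell)A_d$. This contradicts the maximality of $s$.
\end{proof}

We can now improve Lemma \ref{growth} in the middle degree of a Gorenstein
algebra.

\begin{theorem}\label{middle}
If $A$ is Gorenstein of socle degree $2d\geq2$, then
\[
(d+1)!\,(h_{d+1}-h_d)\leq(d!\,h_d/2)^{1+1/d}.
\]
\end{theorem}

\begin{proof}
Take $L$ and $K$ as in Lemma \ref{kernel}, and let $U=LA_{d-1}$. By duality,
an element $a\in A_d$ satisfies $La=0$ if and only if $LaA_{d-1}=0$. Thus $K$
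is the orthogonal complement of $U$ in $A_d$, and so
\[
\dim U+\dim K=h_d,\qquad \dim LA_d=h_d-\dim K=\dim U.
\]

Let $h'$ be the Hilbert function of $A/(L,K)$. The ideal $(L,K)$ equals $U+K$
in degree $d$. In degree $d+1$ it equals $LA_d+A_1K$, which is $LA_d$ by Lemma
\ref{kernel}. Therefore
\[
h'_d\leq h_d-\max\{\dim U,\dim K\},\qquad h'_{d+1}=h_{d+1}-\dim U.
\]
It follows that $h'_d\leq h_d/2$ and $h_{d+1}-h_d\leq h'_{d+1}-h'_d$. Now apply
Lemma \ref{growth} to $A/(L,K)$.
\end{proof}

\section{The asymptotic formula}

\begin{definition}
We denote by $f_{e,i}(r)$ the minimum of $\dim_kA_i$ over all Gorenstein
algebras $A$ of socle degree $e$ and codimension $r$.
\end{definition}

Since $f_{e,0}(r)=1$, $f_{2,1}(r)=r$ and $f_{e,i}=f_{e,e-i}$, the range to
consider is $e\geq3$ and $1\leq i\leq e/2$. This range is implicit in
\cite{MNZ}.

One more lemma is needed, to supply examples. They are trivial extensions of
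monomial algebras (see \cite{Re} and \cite[Example 4.3]{St}), and we verify
their properties directly.

\begin{lemma}\label{construction}
Let $e\geq3$, $m\geq1$ and $2m\leq r\leq m+\binom{m+e-2}{e-1}$. Then there is a
Gorenstein algebra of socle degree $e$ and codimension $r$ with
\[
h_i\leq\binom{m+i-1}{i}+\binom{m+e-i-1}{e-i}\qquad(0\leq i\leq e).
\]
\end{lemma}

\begin{proof}
Choose any set $S$ of $r-m$ monomials of degree $e-1$ in $u_1,\dots,u_m$ that
contains $u_1^{e-1},\dots,u_m^{e-1}$. Let $D$ be the set of monomials dividing
some member of $S$, and let $B$ be the quotient of $k[u_1,\dots,u_m]$ by the
monomials outside $D$. Form the ring $A=B\oplus\operatorname{Hom}_k(B,k)$, in
which the second summand is an ideal of square zero with its usual $B$-module
structure. It has a basis consisting of the monomials $w\in D$ and their duals
$w^*$. For $v,w\in D$, the product $v\cdot w^*$ is $(w/v)^*$ if $v$ divides
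$w$, and zero otherwise. Hence $A$ is graded by setting $\deg w^*=e-\deg w$.

The space $A_1$ has a basis formed by $u_1,\dots,u_m$ and the $s^*$ with
$s\in S$, so $h_1=r$. It generates $A$, because $w^*=(s/w)\cdot s^*$ whenever
$w$ divides $s\in S$. The top component is $A_e=k\cdot1^*$. Two basis elements
of complementary degrees have product $1^*$ if they form a pair $\{w,w^*\}$,
and product zero otherwise. So $A$ is Gorenstein. Finally, $h_i$ is the number
of monomials of degree $i$ in $D$ plus the number of those of degree $e-i$,
which gives the bound.
\end{proof}

We are ready to prove the theorem of Migliore, Nagel and Zanello, which we
state with an error term.

\begin{theorem}\label{main}
Fix $e\geq3$ and $1\leq i\leq e/2$. Let $\kappa=1$ if $i<e/2$ and $\kappa=2$ if
$i=e/2$, and put $x=((e-1)!\,r)^{1/(e-1)}$. Then, as $r\to\infty$,
\[
f_{e,i}(r)=\kappa\,\frac{x^{e-i}}{(e-i)!}+O(x^{e-i-1}).
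\]
In particular, \eqref{limit} holds.
\end{theorem}

\begin{proof}
For the lower bound, let $A$ be Gorenstein of socle degree $e$ and codimension
$r$. For integers $j$ with $e/2\leq j\leq e-1$, define real numbers $z_j\geq0$
by
\[
h_j=z_j^j/j!\quad\text{if } j>e/2,\qquad\qquad
h_j=2z_j^j/j!\quad\text{if } j=e/2.
\]
Then $z_{e-1}=x$, because $h_{e-1}=r$ and $e-1>e/2$. For $e/2\leq j\leq e-2$ we
have $(j+1)!\,(h_{j+1}-h_j)\leq z_j^{j+1}$, by Lemma \ref{growth} if $j>e/2$
and by Theorem \ref{middle} if $j=e/2$. Hence
\[
z_{j+1}^{j+1}=(j+1)!\,h_{j+1}\leq z_j^{j+1}+2(j+1)z_j^j\leq(z_j+2)^{j+1},
\]
that is, $z_{j+1}\leq z_j+2$. Consequently $z_{e-i}\geq x-2(i-1)$, and for
$x\geq2(i-1)$ we obtain
\[
h_i=h_{e-i}=\kappa\,\frac{z_{e-i}^{e-i}}{(e-i)!}
\geq\kappa\,\frac{(x-2i+2)^{e-i}}{(e-i)!}.
\]

For the upper bound, take $m=\lceil x\rceil$. Then
$\binom{m+e-2}{e-1}\geq m^{e-1}/(e-1)!\geq r$. Also $2m\leq r$ for large $r$,
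since $e\geq3$. Lemma \ref{construction} therefore applies and gives
\[
f_{e,i}(r)\leq\frac{x^i}{i!}+\frac{x^{e-i}}{(e-i)!}+O(x^{e-i-1}).
\]
If $i<e/2$, the first term is absorbed by the error term. If $i=e/2$, it equals
the second term.
\end{proof}

We close by comparing the two bounds at particular values of $r$.

\begin{example}
Let $e=4$ and $r=m+\binom{m+2}{3}$. Lemma \ref{construction} then uses all the
cubic monomials and yields the $h$-vector $(1,r,m(m+1),r,1)$ of a full Perazzo
algebra (see \cite{BGIZ}). For $m=100$, this and Theorem \ref{middle} give
\[
9812\leq f_{4,2}(171800)\leq10100.
\]
For $m=3$ we recover Stanley's $(1,13,12,13,1)$. Here Theorem \ref{middle}
gives only $h_2\geq9$, while the degree-by-degree bound of
\cite[Theorem 2.4]{MNZ} gives the exact value $12$. That finer bound, which we
have not reproved, thus carries more information for an individual $r$, but the
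asymptotic formula does not depend on it.
\end{example}

\end{document}
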